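\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\diag}{diag}

\title[Ramification and inner projections]{Maximal variation of ramification divisors via inner projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Deopurkar, Duryev, and Patel that the ramification divisors of linear projections vary maximally if the variety is incompressible or its dual is a hypersurface. In the second case, we project from the span of general points of the variety and read off the injectivity of the differential from one congruence. We also reprove their theorem on generic rational normal scrolls, in a wider range and without limit linear series.
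\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How much does a ramification divisor remember about the map that produced it? Consider a non-degenerate normal projective variety $X\subset\PP^n$ of dimension $r$, with hyperplane class $H$. Projecting from a general linear space of dimension $n-r-1$ presents $X$ as a finite cover of $\PP^r$. Sending the center to the ramification divisor of this cover defines the \emph{projection-ramification map}
\[
\rho\colon \Gr(n-r,n+1)\dashrightarrow |K_X+(r+1)H|.
\]
One says that \emph{maximal variation} holds if $\rho$ is generically finite onto its image.

\subsection{Maximal variation}
Our main purpose is to simplify the proof of the following theorem of Deopurkar, Duryev, and Patel \cite{DDP}. Its first case goes back to Flenner and Manaresi \cite{FM98}.

\begin{maintheorem}\label{thm:main}
In characteristic zero, maximal variation holds for a non-degenerate normal projective variety $X\subset\PP^n$ of dimension $r$ in each of the following cases.
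\begin{enumerate}
\item\label{it:inc} $X$ is incompressible: the projection $X\dashrightarrow\PP^r$ from every linear space of dimension $n-r-1$ is dominant.
\item\label{it:dual} The dual variety $X^*$ is a hypersurface.
\end{enumerate}
\end{maintheorem}

The two cases are Proposition~\ref{prop:inc} and Theorem~\ref{thm:dual} below.

The substance is in case \eqref{it:dual}. The proof in \cite[\S3]{DDP} makes the center pass through one general point of $X$, blows up that point, and inducts on the dimension of the linear series. Blowing up can destroy very ampleness, so that proof develops a theory of non-defective linear series and shows that it is stable under blow-up. It then analyzes curves in a fiber of $\rho$ case by case, with the help of two local lemmas.

We keep from \cite{DDP} the idea of letting the center meet $X$, and the observation that the ramification divisor is singular where it does. What we add is that, at such a point $x$, the first variation of the Jacobian modulo $\mm_x^2$ records exactly the values at $x$ of the perturbing sections. Hence a first-order deformation that fixes the ramification divisor keeps $x$ in the center. If the center is \emph{spanned} by such points, it cannot move. This removes the induction, the blow-ups, the theory of non-defective series, and the case analysis.

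\subsection{Scrolls}
Rational normal scrolls of dimension at least three satisfy neither hypothesis of Theorem~\ref{thm:main}. A separate elementary argument gives the following.

\begin{maintheorem}\label{thm:scrolls}
Let $E=\OO(a_1)\oplus\dots\oplus\OO(a_r)$ be an ample bundle of degree $d$ on $\PP^1$, and embed $X=\PP E$ by $\OO_X(1)$. If
\begin{equation}\label{eq:range}
(r-1)\max_i a_i<d,
\end{equation}
then $\rho$ is dominant and generically finite. This applies to the generic $E$ of rank $r$ and degree $d$ if $d=a(r-1)+b(2r-1)+1$ with integers $a,b\geq0$, and also if $d>(r-1)^2$.
\end{maintheorem}

The assertion for generic $E$ of degree $a(r-1)+b(2r-1)+1$ is proved in \cite[\S5]{DDP}, using linked linear series of higher rank on a nodal curve. Our inductive step is modeled on that degeneration, but it is carried out by rescaling the variable in a determinant.

\subsection{Further remarks}
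Centers built from general points of $X$ also appear, together with second-order information at those points, in work of Ciliberto and of Flenner and Manaresi \cite{FM02}. That work concerns a different problem, the projection of an $r$-fold in $\PP^{2r}$ from a point. We do not revisit the counterexamples, the characterization of minimal degree, or the enumerative results of \cite{DDP}.

\subsection{Notation and conventions}
As in \cite{DDP}, the ground field $\K$ is algebraically closed of characteristic zero, varieties are integral, and $\PP E$ parametrizes one-dimensional quotients. For $x$ in the smooth locus $X^{\sm}$, we write $T_xX\subset\PP^n$ for the embedded tangent space and $\mm_x\subset\OO_{X,x}$ for the maximal ideal. The dual $X^*$ is the closure of the set of hyperplanes that contain some $T_xX$. In local calculations we trivialize $\OO_X(1)$ and treat its sections as functions.

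\subsection{Organization}
Section~\ref{sec:prmap} recalls the formula for $\rho$. Sections~\ref{sec:main} and~\ref{sec:scrolls} prove Theorems~\ref{thm:main} and~\ref{thm:scrolls}, respectively. They are independent of each other, and neither uses any result of the papers cited above.

\section{The projection-ramification map and its differential}\label{sec:prmap}

Set $W=H^0(\PP^n,\OO(1))$. We identify a center of projection with the space $V\in\Gr(r+1,W)$ of linear forms that vanish on it. Given local coordinates $z_1,\dots,z_r$ on $X^{\sm}$, write $\partial_i=\partial/\partial z_i$. The \emph{Jacobian} of $s_0,\dots,s_r\in W$ is
\begin{equation}\label{eq:J}
J(s_0,\dots,s_r)=\det
\begin{pmatrix}
s_0&\cdots&s_r\\
\partial_1s_0&\cdots&\partial_1s_r\\
\vdots&&\vdots\\
\partial_rs_0&\cdots&\partial_rs_r
\end{pmatrix}.
\end{equation}
These determinants glue to a section of $K_X+(r+1)H$ on $X^{\sm}$, and hence on $X$ by normality. The section is multilinear and alternating in the $s_j$.

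Let $s_0,\dots,s_r$ be a basis of $V$. Then $J=s_0^{r+1}\det\bigl(\partial_i(s_j/s_0)\bigr)_{1\le i,j\le r}$. So $J\ne0$ if and only if the projection given by $V$ is dominant, and $J$ cuts out the ramification divisor when the center misses $X$. Thus
\[
\rho(V)=[J(s_0,\dots,s_r)].
\]
This formula is linear in the Pl\"ucker coordinates of $V$. It shows that $\rho$ is regular wherever $J\neq0$, even if the center meets $X$.

A tangent vector to the Grassmannian at $V$ is given by a basis $s_j+\epsilon w_j$, where $w_j\in W$ and $\epsilon^2=0$. It is zero if and only if all the $w_j$ lie in $V$. If $J\ne0$, it lies in the kernel of $d\rho$ if and only if
\begin{equation}\label{eq:dJ}
\dot J=\sum_{j=0}^r J(s_0,\dots,s_{j-1},w_j,s_{j+1},\dots,s_r)
\end{equation}
is a scalar multiple of $J(s_0,\dots,s_r)$.

\section{Maximal variation for incompressible $X$ and for divisorial $X^*$}\label{sec:main}

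In this section we prove Theorem~\ref{thm:main}. We may assume that $c=n-r$ is positive, since otherwise the Grassmannian is a point. For the first case, the known argument is already short.

\begin{proposition}[Theorem~\ref{thm:main}\,\eqref{it:inc}]\label{prop:inc}
If $X$ is incompressible, then $\rho$ is a finite morphism.
\end{proposition}

\begin{proof}
Every $V$ has non-zero Jacobian. So $\rho$ is a morphism and $\rho^*\OO(1)$ is the Pl\"ucker line bundle. This bundle is ample, so $\rho$ contracts no curve.
\end{proof}

\subsection{Ordinary base points}
Let $x\in X^{\sm}$. A function $q\in\mm_x^2$ is \emph{non-degenerate at $x$} if its Hessian at $x$ is invertible, that is, if $\partial_1q,\dots,\partial_rq$ form a basis of $\mm_x/\mm_x^2$. This condition is unaffected by changing coordinates or multiplying $q$ by a unit.

\begin{definition}[Ordinary base point]
A point $x\in X^{\sm}$ is an \emph{ordinary base point} of $V\in\Gr(r+1,W)$ if $V$ has a basis $q,z_1,\dots,z_r$ such that the $z_i$ are local coordinates centered at $x$, and $q\in\mm_x^2$ is non-degenerate at $x$.
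\end{definition}

\begin{lemma}\label{lem:local}
Let $x$ be an ordinary base point of $V$. Then $\rho$ is regular at $V$. If a tangent vector $(s_j+\epsilon w_j)$ at $V$ lies in the kernel of $d\rho$, then every $w_j$ vanishes at $x$.
\end{lemma}

\begin{proof}
The conclusion does not depend on the basis, so take $(s_0,\dots,s_r)=(q,z_1,\dots,z_r)$ and use the $z_i$ as coordinates. In \eqref{eq:J}, subtract $z_i$ times the row of $\partial_i$ from the top row, for each $i$. This replaces each top entry $s$ by
\[
\bar s=s-\sum_i z_i\partial_is,\qquad\text{and}\qquad \bar s\equiv s(x)\pmod{\mm_x^2}.
\]
Since $\bar z_i=0$, we get $J(q,z_1,\dots,z_r)=\bar q\equiv-q\pmod{\mm_x^3}$. This Jacobian is therefore non-zero, so $\rho$ is regular at $V$. It also lies in $\mm_x^2$.

Apply the same row operation to the terms of \eqref{eq:dJ}. Modulo $\mm_x^2$, the top row of the $j$th term has $w_j(x)$ in position $j$ and zeros elsewhere. Expanding along this row gives
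\begin{equation}\label{eq:key}
\dot J\equiv w_0(x)-\sum_{i=1}^r w_i(x)\,\partial_iq\pmod{\mm_x^2}.
\end{equation}
For a vector in the kernel of $d\rho$, the left side is a multiple of $\bar q$, and so lies in $\mm_x^2$. But $1,\partial_1q,\dots,\partial_rq$ is a basis of $\OO_{X,x}/\mm_x^2$. Hence all the $w_j(x)$ are zero.
\end{proof}

\subsection{Centers spanned by general points}

\begin{lemma}\label{lem:general}
Suppose that $X^*$ is a hypersurface. Let $x_1,\dots,x_c\in X$ be general, and let $V\subset W$ be the space of forms vanishing at these points. Then $\dim V=r+1$, and each $x_k$ is an ordinary base point of $V$.
\end{lemma}

\begin{proof}
Let $P$ be the variety of pairs $(x,[q])$, where $x\in X^{\sm}$ and $q$ is a non-zero linear form vanishing on $T_xX$. It is a $\PP^{c-1}$-bundle over $X^{\sm}$, and hence irreducible of dimension $n-1$. We first recall why $q$ is non-degenerate at $x$ for a general pair. The dominant map $P\to X^*$ is generically finite. As the characteristic is zero, it is unramified on a dense open set $P^\circ$. Its fiber over $[q]$ is cut out near $x$ by $q,\partial_1q,\dots,\partial_rq$. For $(x,[q])\in P^\circ$, these functions therefore generate $\mm_x$. Since $q\in\mm_x^2$, this means that $q$ is non-degenerate at $x$.

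Let $U\subset(X^{\sm})^c$ be the set of tuples such that, for each $k$, the space $T_{x_k}X$ and the $c-1$ points $x_l$ with $l\ne k$ span a hyperplane $\{q_k=0\}$. For each $k$ this is a non-empty open condition, because $X^{\sm}$ spans $\PP^n$. So $U$ is open and dense. Consider the morphisms
\[
h_k\colon U\to P,\qquad (x_1,\dots,x_c)\mapsto(x_k,[q_k]).
\]
The fiber of $h_k$ over $(x,[q])$ embeds in $(X\cap\{q=0\})^{c-1}$, which has dimension $(r-1)(c-1)$. Hence the image of $h_k$ has dimension at least
\[
rc-(r-1)(c-1)=n-1.
\]
Thus $h_k$ is dominant, and a general tuple lies in $h_k^{-1}(P^\circ)$ for every $k$.

The points of such a tuple are linearly independent by the definition of $U$, so $\dim V=r+1$. The kernel of $V\to\mm_{x_k}/\mm_{x_k}^2$ is spanned by $q_k$, so this map is onto. Therefore $q_k$, which is non-degenerate at $x_k$, is completed to a basis of $V$ by local coordinates at $x_k$.
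\end{proof}

\begin{theorem}[Theorem~\ref{thm:main}\,\eqref{it:dual}]\label{thm:dual}
If $X^*$ is a hypersurface, then $\rho$ is generically finite onto its image.
\end{theorem}

\begin{proof}
Take $V$ as in Lemma~\ref{lem:general}, and let $(s_j+\epsilon w_j)$ lie in the kernel of $d\rho$ at $V$. By Lemma~\ref{lem:local}, each $w_j$ vanishes at $x_1,\dots,x_c$. That is, $w_j\in V$, and the tangent vector is zero. So $V$ is an isolated point of its fiber, and the theorem follows from the upper semi-continuity of fiber dimension.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
In Theorem~\ref{thm:dual}, normality serves only to describe the target of $\rho$. It can be dropped by working with sections over $X^{\sm}$. Characteristic zero serves only to find pairs $(x,[q])\in P$ with $q$ non-degenerate at $x$, and this is an open condition on $P$. So in any characteristic, the existence of one such pair implies that $\rho$ is generically unramified.
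\end{remark}

\begin{remark}
In \cite[\S3]{DDP}, case \eqref{it:dual} is also stated for a linear series $W$ with $\dim W\geq r+2$ that has, for general $x\in X$, a member with an isolated singularity at $x$. This version follows from ours. Let $Y\subset\PP W$ be the image of $X$. The map $X\dashrightarrow Y$ is smooth at $x$, so near $x$ the singular locus of a member is the preimage of that of the corresponding hyperplane section of $Y$. Hence $X\dashrightarrow Y$ is generically finite. Moreover, the map $P\to Y^*$ for $Y$ has a fiber with an isolated point, so $Y^*$ is a hypersurface. Finally, the Jacobians on $X$ are the pull-backs of those on $Y$, up to a fixed non-zero factor.
\end{remark}

\section{Maximal variation for nearly balanced scrolls}\label{sec:scrolls}

We now prove Theorem~\ref{thm:scrolls}. We treat $\OO(m)^r$ by a calculation with monomials, and then reduce the other cases to this one.

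\subsection{The Jacobian of a scroll}
Let $t$ be an affine coordinate on $\PP^1$, and let $e_1,\dots,e_r$ be the standard basis of $\K^r$. On $X=\PP E$, the sections of $H$ and of $K_X+(r+1)H$ are those of $E$ and of $E(d-2)$. They form the spaces
\begin{align*}
W_E&=\langle t^ke_i\mid 0\le k\le a_i\rangle,\\
B_E&=\langle t^ke_i\mid 0\le k\le d+a_i-2\rangle.
\end{align*}
In coordinates $t,y_1,\dots,y_{r-1}$ on $X$, the vector $\sum p_i(t)e_i$ is the function $\sum p_i(t)y_i$, where $y_r=1$. Expanding \eqref{eq:J} along the row of $t$-derivatives gives, up to a fixed sign,
\begin{equation}\label{eq:Jscroll}
J(v_0,\dots,v_r)=\sum_{j=0}^r f_jv_j',\qquad f_j=(-1)^j\det(v_0,\dots,\widehat{v_j},\dots,v_r).
\end{equation}
By Cramer's rule, $\sum f_jv_j=0$. It follows that for every $r\times r$ polynomial matrix $G$,
\begin{equation}\label{eq:gauge}
J(Gv_0,\dots,Gv_r)=(\det G)\,G\,J(v_0,\dots,v_r).
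\end{equation}

The source and target of $\rho$ both have dimension $(r+1)(d-1)$. So it suffices to show that the polynomial map $J\colon W_E^{r+1}\to B_E$ is dominant.

\subsection{Maximal variation for $\OO(m)^r$}
The cases $m=1,2$ of the next statement are the base cases in \cite[\S5]{DDP}.

\begin{proposition}\label{prop:base}
The map $J$ is dominant for $E=\OO(m)^r$, for all $m\geq1$.
\end{proposition}

\begin{proof}
Set $N=m\binom{r+1}{2}-1$. By \eqref{eq:gauge} with $G=\diag(1,t^m,\dots,t^{(r-1)m})$, we may replace $W_E$ and $B_E$ by
\begin{align*}
W&=\langle t^ke_i\mid (i-1)m\le k\le im\rangle,\\
B&=\langle t^{N+h}e_i\mid (i-1-r)m<h<im\rangle.
\end{align*}
Put $u_j=e_j-e_{j+1}$ for $0\le j\le r$, where $e_0=e_{r+1}=0$. We show that $dJ$ is surjective at the tuple $v_j=t^{jm}u_j$.

For any constant vectors $b_0,\dots,b_r$, formula \eqref{eq:Jscroll} reads
\[
J(t^{k_0}b_0,\dots,t^{k_r}b_r)=t^{k_0+\dots+k_r-1}\sum_l k_l\lambda_lb_l,
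\]
where the $\lambda_l$ are the signed minors of the $b_l$, so that $\sum\lambda_lb_l=0$. For $b_l=u_l$, all the $\lambda_l$ equal $1$. If we replace $u_j$ by $e_i$, then $\lambda_j$ is still $1$. The relation $\sum\lambda_lb_l=0$ therefore becomes $e_i-\sum_{l\geq i}u_l=0$ if $j<i$, and $e_i+\sum_{l<i}u_l=0$ if $j\geq i$. Hence the derivative of $J$ as $v_j$ moves in the direction $t^ke_i$ is
\begin{align}
&t^{N+k-jm}\Bigl((k-im)e_i-m\sum_{l>i}e_l\Bigr)&&\text{if }j<i,\label{eq:up}\\
&t^{N+k-jm}\Bigl((k-(i-1)m)e_i+m\sum_{l<i}e_l\Bigr)&&\text{if }j\geq i.\label{eq:down}
\end{align}

Every $h$ with $0\le h<im$ equals $k-jm$ for some $0\le j<i$ and $(i-1)m\le k<im$. By \eqref{eq:up} and descending induction on $i$, the image of $dJ$ contains $t^{N+h}e_i$ for these $h$. Every $h$ with $(i-1-r)m<h\le0$ equals $k-jm$ for some $i\le j\le r$ and $(i-1)m<k\le im$. By \eqref{eq:down} and ascending induction on $i$, the image contains $t^{N+h}e_i$ for these $h$ too. So the image is all of $B$.
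\end{proof}

\subsection{Raising the degree by $r-1$}

\begin{proposition}\label{prop:step}
Let $r\geq2$, let $a_1=\min_i a_i$, and suppose that
\[
E'=\OO(a_1)\oplus\OO(a_2-1)\oplus\dots\oplus\OO(a_r-1)
\]
is ample. If $J$ is dominant for $E'$, then it is dominant for $E$.
\end{proposition}

\begin{proof}
For $g\in B_E$, write $g=\sum g_kt^k$ with $g_k\in\K^r$, and put $g^+=\sum_{k\geq r-1}g_kt^k$. Set
\[
A=\{v\in W_E^{r+1}\mid v_1(0)=\dots=v_r(0)=0\},\qquad B^+=\{g\in B_E\mid g=g^+\}.
\]

We first show that $J(A)$ contains a dense subset of $B^+$. Let $G=\diag(1,t,\dots,t)$. The elements of $GW_{E'}\subset W_E$ take values in $\K e_1$ at $t=0$. So any $(r+1)$-tuple of them is moved into $A$ by an element of $\mathrm{SL}_{r+1}(\K)$, which does not change $J$. By \eqref{eq:gauge} and the hypothesis, $J(A)$ contains a dense subset of
\[
S=(\det G)\,G\,B_{E'}=\{g\in B^+\mid g_{r-1}\in\K e_1\}.
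\]
Now consider the constant matrices that fix $e_2,\dots,e_r$ and add a combination of them to $e_1$. They preserve $A$ and $B^+$ because $a_1$ is minimal, and they commute with $J$ by \eqref{eq:gauge}. The translates of $S$ under these matrices have dense union in $B^+$, which proves the claim.

Consequently, the set $D$ of those $g\in B_E$ for which $g^+\in J(A)$ and $g_0,\dots,g_{r-1}$ is a basis of $\K^r$ is dense in $B_E$. Put $\omega_k=\max(r-1-k,0)$. For each $g\in D$, we construct a tuple $v^\tau\in W_E^{r+1}$, polynomial in a parameter $\tau$, whose Jacobian has coefficients
\begin{equation}\label{eq:limit}
J(v^\tau)_k=\tau^{\omega_k}\bigl(g_k+O(\tau)\bigr)\qquad\text{for all }k.
\end{equation}
This suffices. Indeed, suppose that a non-zero polynomial $F$ on $B_E$ vanishes on the image of $J$. Give the coordinates of $g_k$ weight $\omega_k$, and let $F_0\neq0$ be the part of $F$ of lowest weight. Then $F(J(v^\tau))=0$ and \eqref{eq:limit} give $F_0(g)=0$ for every $g\in D$, a contradiction.

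To construct $v^\tau$, write $g^+=J(v)$ with $v\in A$. Set $u_0=v_0(0)$, set $u_i=v_i'(0)$ for $i\geq1$, and let $\Delta=\det(u_1,\dots,u_r)$. For a nilpotent $r\times r$ matrix $Z$, define
\[
v_0^\tau=v_0,\qquad v_i^\tau=v_i+\tau Zu_i\quad(1\le i\le r).
\]
Since $v^\tau$ equals $v$ at $\tau=0$, equation \eqref{eq:limit} holds for $k\geq r-1$. To find the lower coefficients, substitute $\tau t$ for $t$. We have $v_0^\tau(\tau t)=u_0+O(\tau)$ and $v_i^\tau(\tau t)=\tau\bigl((t+Z)u_i+O(\tau)\bigr)$. By the chain rule and multilinearity,
\begin{equation}\label{eq:rescale}
J(v^\tau)(\tau t)=\tau^{r-1}\bigl(p(t)+O(\tau)\bigr),\qquad p=J\bigl(u_0,(t+Z)u_1,\dots,(t+Z)u_r\bigr).
\end{equation}
In the notation of \eqref{eq:Jscroll}, we have $p=\sum_{i\geq1}f_iu_i$ and $f_0=\Delta\det(t+Z)=\Delta t^r$. Cramer's relation thus says
\[
(t+Z)p=-\Delta t^ru_0.
\]
Taking $Z=0$, for which $J(v^\tau)=g^+$, shows that $-\Delta u_0=g_{r-1}$. Now take instead the nilpotent $Z$ defined by $Zg_0=0$ and $Zg_k=-g_{k-1}$ for $1\le k\le r-1$. Then
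\[
(t+Z)\sum_{k\le r-1}g_kt^k=t^rg_{r-1}=(t+Z)p.
\]
So $p=\sum_{k\le r-1}g_kt^k$, and \eqref{eq:rescale} gives \eqref{eq:limit} for the remaining $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scrolls}]
Order the summands so that $a_1\le\dots\le a_r$, and induct on $d$. If $a_1=a_r$, apply Proposition~\ref{prop:base}. Otherwise, the bundle $E'$ of Proposition~\ref{prop:step} has degree $d'=d-(r-1)$, and its largest summand has degree $a_r-1$. So it again satisfies \eqref{eq:range}. It is ample, since each of its summands has degree at least $d'-(r-1)(a_r-1)>0$. By induction and Proposition~\ref{prop:step}, $J$ is dominant for $E$.

It remains to check \eqref{eq:range} in the stated degrees for generic $E$, which has $\max_i a_i=\lceil d/r\rceil$. If $d>(r-1)^2$, then
\[
(r-1)\lceil d/r\rceil\le\frac{(r-1)(d+r-1)}{r}<d.
\]
Suppose that $d=a(r-1)+b(2r-1)+1$. If $a=b=0$, then ampleness forces $r=1$, and \eqref{eq:range} is clear. Otherwise $d=(a+2b)r-(a+b-1)\le(a+2b)r$, and so
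\[
(r-1)\lceil d/r\rceil\le(r-1)(a+2b)=d-1-b<d.\qedhere
\]
\end{proof}

\end{document}
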